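\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathsf f}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\title{Relative equilibria with many components in stellar dynamics:\\ the optimal range of angular velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct rigidly rotating solutions of the gravitational Vlasov--Poisson system with any finite or infinite number of components, of prescribed masses and sizes. The only condition is $\omega^4M\le c\,\sigma^3$, where $\omega$ is the angular velocity, $M$ the total mass and $\sigma$ the infimum of the surface densities of the components. The constant $c$ depends neither on the number of components nor on their masses. When the surface densities are comparable, the condition is also necessary, up to the value of $c$. In particular, for polytropes of index $p\in(3/2,3)$, the largest angular velocity at which $N$ components of unit mass can rotate is of order $N^{-1/4}$.
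\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020).} Primary: 35Q83; Secondary: 35B25, 35J61, 70F10, 85A05.

\section{Introduction and statement of the main results}\label{Sec:Intro}

A collisionless cloud of stars, with distribution function $f(t,x,v)\ge0$ on $\R\times\R^3\times\R^3$, evolves according to the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf+\nabla_xu\cdot\nabla_vf=0\,,\qquad u=\Phi*\rho\,,\qquad \rho=\int_{\R^3}f\,dv\,,
\end{equation}
where $\Phi(x)=1/(4\pi|x|)$. We write $x=(x',x^3)$ and identify $\R^2$ with the plane $\{x^3=0\}$. Let $\mathbf e$ be the vertical unit vector and $\mathcal R_\alpha$ the rotation of angle $\alpha$ about it. A \emph{relative equilibrium} with angular velocity $\omega>0$ is a solution of the form
\[
f(t,x,v)=\ff\big(\mathcal R_{-\omega t}\,x,\ \mathcal R_{-\omega t}(v-\omega\,\mathbf e\times x)\big)\,.
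\]
It is $2\pi/\omega$-periodic in time. We call it \emph{rigid} if $\int v\,\ff\,dv=0$, that is, if the matter is on average at rest in the rotating frame. From now on, $\rho$ and $u$ are the density and the potential in that frame.

For $N$ point masses $m_j$, relative equilibria are the critical points of
\[
\V^\omega(\xi)=\sum_{j<k}\frac{m_j\,m_k}{4\pi\,|\xi_j-\xi_k|}+\frac{\omega^2}2\sum_jm_j\,|\xi_j|^2\,,\qquad \xi\in(\R^2)^N.
\]
Campos, del Pino and Dolbeault \cite[Theorem 1]{CDD} proved that, given $N$ and the masses, \eqref{VP} has for small $\omega$ a relative equilibrium made of $N$ nearly spherical polytropes placed near a minimizer of $\V^\omega$. How small $\omega$ has to be depends on $N$ and on the masses, in a way that their proof does not control. Our purpose is to replace this asymptotic statement by a single inequality, valid for all $N$ and all masses, and to show that the inequality has the right form.

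\medskip The building block can be any isotropic steady state of the following kind. Let $F$ be continuous on $\R$, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Set
\[
g(s):=\int_{\R^3}F\big(s-\tfrac12|v|^2\big)\,dv\,,\qquad\text{so that}\qquad g'(s)=2\sqrt2\,\pi\int_0^{s_+}\frac{F(t)}{\sqrt{s-t}}\,dt\,.
\]
Thus $g\in C^1(\R)$ and $g'>0$ on $(0,\infty)$. We call $(F,w_*)$ a \emph{profile} if $w_*$ is a radial $C^2$ function with
\[
-\Delta w_*=g(w_*)=:\eta_*\ \text{ in }\R^3\,,\qquad \{w_*>0\}=B(0,1)\,,\qquad\int\eta_*=1\,.
\]
Unit radius and unit mass are only a normalization, which the scalings of \eqref{VP} allow. Examples are the King models and the polytropes $F(s)=\mathrm{const}\cdot s_+^{p-3/2}$ with $3/2<p<5$; see \cite{BT}. We assume neither monotonicity of $F$ nor any non-degeneracy.

\begin{theorem}\label{Thm:Main}
For every profile there are constants $c,C>0$ with the following property. Let $1\le N\le\infty$, and let $m_j>0$, $a_j>0$ be $N$ masses and radii with $M:=\sum_jm_j<\infty$. Put $\sigma_j:=m_j/a_j^2$ and assume that $\omega>0$ satisfies
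\begin{equation}\label{Cond}
\omega^4\,M\le c\,\inf_j\sigma_j^3\,.
\end{equation}
Set $R:=(M/\omega^2)^{1/3}$ and $\eps_j:=(\omega^4M/\sigma_j^3)^{1/6}$. Then \eqref{VP} has a rigid relative equilibrium with density $\rho=\sum_j\rho_j$, and there are points $\xi_j\in\R^2$, such that:
\begin{enumerate}
\item[\rm(i)] The closed balls $\bar B(\xi_j,2a_j)$ are pairwise disjoint. The set $\{\rho_j>0\}$ is star-shaped and relatively compact in $B(\xi_j,2a_j)$. The component $\rho_j$ has mass exactly $m_j$ and center of mass $\xi_j$, and
\[
\sup_{y\in\R^3}\Big|\frac{a_j^3}{m_j}\,\rho_j(\xi_j+a_jy)-\eta_*(y)\Big|\le C\,\eps_j^3\,.
\]
\item[\rm(ii)] $|\xi_j|\le R$, and $|\xi_j-\xi_k|\ge\frac R{16}\sqrt{\max(m_j,m_k)/M}$ for $j\ne k$.
\item[\rm(iii)] If $N<\infty$, then $\V^\omega(\xi)\le\min\V^\omega+C\sum_j\eps_j^6\,m_j^2/a_j$.
\end{enumerate}
\end{theorem}

The distribution function is given by formula \eqref{fj} below, after which we also explain in which sense it solves \eqref{VP} when $N=\infty$.

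If we fix finitely many $m_j$, $a_j$ and let $\omega\to0$, then (ii) and (iii) show that $\omega^{2/3}\xi$ accumulates only at minimizers of $\V^1$. This gives back \cite[Theorem 1]{CDD}, now for any profile and with the masses attained exactly. The remainder is $O(\omega^2)$, where \cite{CDD} has $O(\omega^{2/3})$. The main point, however, is that $c$ and $C$ do not depend on $N$, $m_j$ or $a_j$. Our next result is an inequality in the opposite direction.

\begin{theorem}\label{Thm:Obs}
Let $\ff\ge0$ be a bounded, compactly supported, rigid relative equilibrium of mass $M>0$. Let $\Sigma(x'):=\int_\R\rho(x',x^3)\,dx^3$ be its column density. Then
\[
\omega^4\,M\le\frac\pi4\,\|\Sigma\|_\infty^3\,.
\]
\end{theorem}

Suppose that finitely many components lie in disjoint balls $B(\xi_j,2a_j)$ centered in the plane, and that $\rho_j\le K\,m_j/a_j^3$. Then $\|\Sigma\|_\infty\le4K\max_j\sigma_j$. So, when the $\sigma_j$ are comparable, \eqref{Cond} is necessary for such solutions, up to the value of $c$.

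For polytropes of index $p<3$, no assumption on the shape or the location of the components is needed. Consider the equation studied in \cite{CDD}, written with one index for each component of $\{\rho>0\}$:
\begin{equation}\label{Poly}
\rho=\sum_{j=1}^N\big(u+\tfrac12\,\omega^2|x'|^2-\lambda_j\big)^p\,\one_{\Omega_j}\,,\qquad u=\Phi*\rho\,,\qquad\int_{\Omega_j}\rho=m_j\,.
\end{equation}
The unknowns are a bounded function $\rho$, numbers $\lambda_j$ and disjoint bounded sets $\Omega_j$. Each $\Omega_j$ is required to be a connected component of $\{u+\frac12\omega^2|x'|^2>\lambda_j\}$.

\begin{theorem}\label{Thm:Poly}
Let $3/2<p<3$ and $\gamma:=3(p+1)/(3-p)$. There are $c_p,C_p>0$, depending only on $p$, such that for all $N<\infty$, all positive masses and all $\omega>0$, Problem \eqref{Poly}
\[
\text{has a solution if }\ \omega^4M\le c_p\min_jm_j^\gamma\,,\qquad\text{and has none if }\ \omega^4M>C_p\max_jm_j^\gamma\,.
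\]
\end{theorem}

For unit masses, the largest possible angular velocity is therefore of order $N^{-1/4}$. Equivalently, the largest possible number of components at a small angular velocity $\omega$ is of order $\omega^{-4}$.

The uniformity of Theorem~\ref{Thm:Main} also allows us to let $N\to\infty$ throughout the range \eqref{Cond}. Let $\mu_*$ be the \emph{Maclaurin disc}, the probability measure on $\R^2$ with density $\frac8\pi\,(R_*^2-|x'|^2)_+^{1/2}$, where $R_*^3=3/16$.

\begin{theorem}\label{Thm:Disc}
Let $N<\infty$ and let $\rho$ be given by Theorem~\ref{Thm:Main}. For every $1$-Lipschitz function $\varphi$,
\[
\Big|\frac1M\int\varphi(x/R)\,\rho(x)\,dx-\int\varphi\,d\mu_*\Big|\le C\,\Big(\max_j\frac{m_j}M\Big)^{1/4},
\]
where $C$ depends only on the profile.
\end{theorem}

When the $\sigma_j$ are far from comparable, a gap remains between the infimum in \eqref{Cond} and the maximum in the necessary condition. We do not close it. Nor do we discuss stability, or the non-minimizing configurations of \cite[Theorems 2 and 3]{CDD}.

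Section~\ref{Sec:Setup} turns the problem into a semilinear equation and reviews earlier work. Section~\ref{Sec:Construction} introduces the cell problem and the ansatz, and Section~\ref{Sec:Linear} solves the cell problem by linearization. In Section~\ref{Sec:Projected} we determine the shapes of the components when their centers are given. Section~\ref{Sec:Reduction}, which is the core of the argument, determines the centers. The theorems are proved in Section~\ref{Sec:Proofs}, and Appendix~\ref{App} gathers what we need about $\mu_*$.

\section{The setup}\label{Sec:Setup}

With $Z:=u+\frac12\omega^2|x'|^2$, the equation for a relative equilibrium is
\begin{equation}\label{Rot}
v\cdot\nabla_x\ff+\big(\nabla Z-2\,\omega\,\mathbf e\times v\big)\cdot\nabla_v\ff=0\,.
\end{equation}
Its characteristics preserve the Jacobi energy $\frac12|v|^2-Z$. We look for $\ff=\sum_j\ff_j$ with
\begin{equation}\label{fj}
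\ff_j=\frac{m_j}{a_j^3\,E_j^{3/2}}\;F\Big(\frac{Z(x)-\lambda_j-\frac12|v|^2}{E_j}\Big)\,\one_{B_j}(x)\,,\qquad E_j:=\theta_j\,\frac{m_j}{a_j}\,,\quad B_j:=B(\xi_j,2a_j)\,.
\end{equation}
The numbers $\lambda_j$ and $\theta_j\approx1$ are unknowns. After integration in $v$, what has to be solved is
\begin{equation}\label{Semi}
\rho_j=\frac{m_j}{a_j^3}\;g\Big(\frac{Z-\lambda_j}{E_j}\Big)\,\one_{B_j}\,,\qquad u=\Phi*\sum_j\rho_j\,,\qquad Z<\lambda_j\ \text{ on }\partial B_j\,.
\end{equation}

For the solutions of \eqref{Semi} that we construct, $\rho_j$ is $C^1$ and $u$ is $C^2$ in each $B_j$. The function $\ff_j$ is continuous, compactly supported in $B_j\times\R^3$, and is there a function of the Jacobi energy. Hence it is constant along characteristics, and it is a weak solution of \eqref{Rot} in the field of the total mass. It is even in $v$, so the rotation is rigid. This is the meaning of Theorem~\ref{Thm:Main}, for $N=\infty$ as well. We shall have $|\nabla Z|\le C\sigma_j$ and $|v|^2\le C\sigma_ja_j$ on the support of $\ff_j$, so the sum $\ff$ is itself a weak solution whenever $\sup_j\sigma_j<\infty$.

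Two difficulties appear when $N$ is large or the masses are very unequal. First, the potential created on one component by the others is not small compared with its own. Only its non-affine part, the tide, is small. We therefore prescribe the mass and the center of each component, instead of $\lambda_j$. Second, the error made in replacing the reduced energy by $\V^\omega$ is a sum over all components, and may be much larger than the energy needed to bring two of them close together. A uniform approximation then says nothing about the separation of the minimizing points. We use instead a local rearrangement, in which one component is moved and displaces a cascade of lighter ones of controlled total mass.

\medskip Rotating binaries go back to Lichtenstein \cite{Lic}. McCann \cite{McC} obtained them as local energy minimizers. Jang and Seok \cite{JS} studied their uniqueness and orbital stability and treated the kinetic case, and Chen \cite{Chen} considered small mass ratios. The construction for $N$ bodies is that of \cite{CDD}. It rests on a finite dimensional variational reduction in the spirit of \cite{FW}, and we keep this general scheme. For the implicit function theorem at fixed mass around a single star, see \cite{SW}.

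On the side of obstructions, Poincar\'e's classical inequality bounds $\omega^2$ by the mean density, Li \cite{Li} proved non-existence at large $\omega$, and Chanillo and Li \cite{CL} bounded the diameter and the number of components of uniformly rotating stars. Theorem~\ref{Thm:Obs} is an elementary consequence of the virial identity. We know of no earlier existence result that is uniform in $N$, or that yields infinitely many components.

Some of our tools are borrowed. The maximum principle behind Lemma~\ref{Lem:Screen} is the one that gives the separation of equal point charges in Coulomb and Riesz ground states \cite{RS,PS}; the idea is attributed to Lieb. The symmetry used in Section~\ref{Sec:ProofPoly} is Lichtenstein's theorem \cite{Lic}, which we reprove by moving planes \cite{GNN} because the $\lambda_j$ may differ. For point masses, the limit in Theorem~\ref{Thm:Disc} is known \cite{Lin,PS}, and our proof of it follows the usual lines.

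\section{Construction of relative equilibria}\label{Sec:Construction}

\subsection{Scaling and notation}

If $\hat\ff$ is a relative equilibrium with angular velocity $1$, then $\omega^{-1}R^{-3}\,\hat\ff(x/R,v/(\omega R))$ is one with angular velocity $\omega$. Lengths are multiplied by $R$ and masses by $\omega^2R^3=M$. Theorems~\ref{Thm:Main} and \ref{Thm:Disc} are invariant under this change, so we may take $\omega=M=R=1$.

Until the end of Section~\ref{Sec:Reduction} we assume that
\[
\omega=1\,,\qquad N<\infty\,,\qquad m_1\ge\dots\ge m_N\,,\qquad\sum_jm_j\le1\,,
\]
and we write
\[
d_j:=\sqrt{m_j}\,,\qquad a_j=\eps_j\,d_j\,,\qquad\eps:=\max_j\eps_j\,,\qquad\delta:=\tfrac1{16}\,.
\]
Condition \eqref{Cond} reads $\eps^6\le c$. We always assume $\eps\le\delta/8$. Constants $C$, and further smallness conditions on $\eps$, depend only on the profile. We set $D(\mu,\nu):=\iint\Phi(x-y)\,d\mu(x)\,d\nu(y)$.

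\subsection{One cell in a tidal field}

Let $B:=B(0,2)$. Let $X$ be the space of functions in $C^1(\bar B)$ that are even in $y^3$, with the $C^1$ norm $\|\cdot\|$. Define
\[
H(s):=\int_0^st\,g'(t)\,dt\,,\qquad\mathcal C(w):=\int_BH(w)\,.
\]
Given $V\in X$, we seek $(w,\theta,\lambda,b)\in X\times\R\times\R\times\R^2$ such that, with $\eta:=g(w)\one_B$,
\begin{equation}\label{Cell}
\begin{gathered}
\theta\,w=\Phi*\eta+V-\lambda-b\cdot y'\quad\text{in }\bar B\,,\\
\int\eta=1\,,\qquad\int y'\,\eta=0\,,\qquad\theta=1+A\,\big(\mathcal C(w)-\mathcal C(w_*)\big)\,.
\end{gathered}
\end{equation}
Here $A\in\{0,1\}$ depends only on the profile and is chosen in Section~\ref{Sec:Linear}. Since $w_*=\Phi*\eta_*-\frac1{4\pi}$, a solution for $V=0$ is $(w_*,1,\frac1{4\pi},0)$.

\begin{lemma}\label{Lem:Cell}
There is $r_0>0$ such that, for $\|V\|\le r_0$, \eqref{Cell} has a solution $(w[V],\theta[V],\lambda[V],b[V])$ which is a $C^1$ function of $V$ and equals $(w_*,1,\frac1{4\pi},0)$ at $V=0$. We have $w[V]<0$ for $3/2\le|y|\le2$, the set $\{w[V]>0\}$ is star-shaped, $\theta[V]\ge1/2$, and
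\begin{equation}\label{Force}
b[V]=\int\eta[V]\,\nabla_{y'}V\,.
\end{equation}
There is a real function $q$ such that, if $\|V\|,\|\bar V\|\le r_0$,
\begin{gather}
\|\eta[V]-\eta[\bar V]\|_\infty\le C\,\|V-\bar V\|\,,\label{Lip}\\
\Big|\,q(V)-q(\bar V)+\int\bar V\,\big(\eta[V]-\eta[\bar V]\big)\Big|\le C\,\|V-\bar V\|^2\,.\label{Taylor}
\end{gather}
For polytropes with $p\ne3$ we have $A=0$, hence $\theta[V]=1$.
\end{lemma}

\subsection{The ansatz}

Let $\U:=\{V\in X^N:\max_j\|V_j\|\le r_0\}$. For $\xi\in(\R^2)^N$ and $V\in\U$, put
\[
\rho_j(x):=\frac{m_j}{a_j^3}\;\eta[V_j]\Big(\frac{x-\xi_j}{a_j}\Big)\,.
\]
This function has mass $m_j$ and center of mass $\xi_j$, and is supported in $B_j$. In the units of component $j$, the potential acting on it from outside is
\[
\Psi_j(y):=\frac{a_j}{m_j}\Big[\tfrac12\,|\xi_j+a_jy'|^2+\sum_{k\ne j}(\Phi*\rho_k)(\xi_j+a_jy)\Big]\,.
\]
The corresponding \emph{tide} is
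\[
T_j(\xi,V):=\Psi_j-\Psi_j(0)-\nabla\Psi_j(0)\cdot y\ \in X\,.
\]
Note that $\partial_3\Psi_j(0)=0$, by evenness. With $r_{jk}:=|\xi_j-\xi_k|$, the admissible centers form the closed set
\[
\A:=\big\{\xi\in(\R^2)^N:\ r_{jk}\ge\delta\max(d_j,d_k)\ \text{ for all }j\ne k\big\}\,.
\]
If $\xi\in\A$, then $2a_j+2a_k\le r_{jk}/2$, so that $\operatorname{dist}(B_j,B_k)\ge r_{jk}/2$.

\begin{lemma}\label{Lem:Pack}
Let $\xi\in\A$, $s>0$ and $n\in\{3,5\}$. For every $j$,
\[
\sum_{k\ne j,\ r_{jk}\le s}\frac{m_k}{r_{jk}}\le C\,s\,,\qquad\sum_{k\ne j,\ r_{jk}\ge s}\frac{m_k}{r_{jk}^n}\le C\,s^{2-n}\,,\qquad\sum_{k\ne j}\frac{m_k}{r_{jk}^n}\le C\,d_j^{2-n}\,.
\]
\end{lemma}

\begin{proof}
The open planar discs of center $\xi_k$ and radius $\delta d_k/2$ are disjoint, and have area $\pi\delta^2m_k/4$. If $k\ne j$ and $r_{jk}\le s$, the $k$-th disc lies within distance $3s/2$ of $\xi_j$. The total mass of such components is therefore at most $9s^2/\delta^2$. Summing over dyadic annuli gives the first two bounds. The third is the second with $s=\delta d_j$.
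\end{proof}

\section{The linearized cell problem}\label{Sec:Linear}

This section contains the proof of Lemma~\ref{Lem:Cell}. The function $P:=g'(w_*)$ is continuous, positive in $B(0,1)$ and zero elsewhere. Let $\psi_*$ be the regular radial solution of $-\Delta\psi_*=P\psi_*$ with $\psi_*(0)=1$, and set
\[
\alpha:=\int P\psi_*=-4\pi\,\psi_*'(1)\,.
\]
We take $A=0$ if $\alpha\ne0$, and $A=1$ if $\alpha=0$. The function $w_1:=y\cdot\nabla w_*$ satisfies
\[
-\Delta w_1=Pw_1+2\,\eta_*\,,\qquad\int Pw_1=\int y\cdot\nabla\eta_*=-3\,.
\]
For a polytrope, $\psi_*$ is a nonzero multiple of $w_*+\frac{p-1}2w_1$, and $\int P\,(w_*+\frac{p-1}2w_1)=\frac{3-p}2$. So $A=0$ if $p\ne3$.

As $g$ and $H$ are $C^1$, the equations \eqref{Cell} define a $C^1$ map of $X\times\R^4$ into itself. Its derivative at $(w_*,1,\frac1{4\pi},0)$ is a compact perturbation of the identity. To invert it, it is enough to show that
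\begin{equation}\label{Lin}
\begin{gathered}
\psi+\vartheta\,w_*=\Phi*(P\psi)-\ell-\beta\cdot y'\,,\\
\int P\psi=0\,,\qquad\int y'P\psi=0\,,\qquad\vartheta=A\int w_*P\psi
\end{gathered}
\end{equation}
has only the trivial solution $(\psi,\vartheta,\ell,\beta)$. Multiply the first equation by $\partial_i\eta_*=P\,\partial_iw_*$, $i=1,2$, and integrate. Since $\Phi*\partial_i\eta_*=\partial_iw_*$, we obtain $\beta=0$.

Next we show that $\psi$ is radial. Its component $\psi_Y(r)$ along a real spherical harmonic $Y$ of degree $n\ge1$ satisfies
\[
\psi_Y(r)=\int_0^1k_n(r,s)\,P(s)\,\psi_Y(s)\,s^2\,ds\,,\qquad k_n(r,s):=\frac1{2n+1}\,\frac{\min(r,s)^n}{\max(r,s)^{n+1}}\,.
\]
The positive function $-w_*'$ solves this equation for $n=1$. Hence
\[
\int_0^1|\psi_Y|\,P\,|w_*'|\,r^2dr\le\int_0^1\!\!\int_0^1k_n(r,s)\,(P|\psi_Y|)(s)\,(P|w_*'|)(r)\,s^2r^2\,ds\,dr\le\int_0^1|\psi_Y|\,P\,|w_*'|\,s^2ds\,,
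\]
because $0<k_n\le k_1$. For $n\ge2$ we have $k_n<k_1$, which forces $P\psi_Y=0$. For $n=1$, equality in the first inequality forces $P\psi_Y$ to keep one sign. The constraint $\int y'P\psi=0$ and evenness in $y^3$ give $\int_0^1P\psi_Y\,r^3dr=0$, so $P\psi_Y=0$ again. In both cases $\psi_Y=0$.

The radial function $\psi$ solves $-\Delta\psi=P\psi-\vartheta\eta_*$. Thus $\psi=\kappa\psi_*-\frac\vartheta2w_1$ for some $\kappa\in\R$, and the constraint $\int P\psi=0$ becomes
\[
\kappa\,\alpha+\tfrac32\,\vartheta=0\,.
\]
If $\alpha\ne0$, then $A=0$, so $\vartheta=0$ and $\kappa=0$.

If $\alpha=0$, then $\vartheta=0$, and the last equation in \eqref{Lin} reads $\kappa\int w_*P\psi_*=0$. In this case $\psi_*'(1)=0$, so $\psi_*(1)\ne0$. For $r\ge1$ we have $w_*=\frac1{4\pi}(\frac1r-1)$ and $w_1=-\frac1{4\pi r}$. Green's formula in $B(0,1)$, applied to the pairs $(\psi_*,w_1)$ and $(\psi_*,w_*)$, gives
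\[
2\int\eta_*\psi_*=-\psi_*(1)\,,\qquad\int\eta_*\psi_*-\int w_*P\psi_*=\psi_*(1)\,.
\]
Therefore $\int w_*P\psi_*=-\frac32\psi_*(1)\ne0$, and $\kappa=0$. In both cases $\psi=0$, and then $\ell=0$.

The implicit function theorem now provides the $C^1$ branch, with a bounded derivative if $r_0$ is small. This gives \eqref{Lip}. The statements on the sign of $w[V]$ hold after decreasing $r_0$, because $w[V]$ is $C^1$-close to $w_*$ and $w_*'<0$ on $(0,2]$. To get \eqref{Force}, apply $\nabla_{y'}$ to the first equation of \eqref{Cell} and integrate against $\eta$, using $\int g(w)\nabla w=0$ and $\int\eta\,\nabla\Phi*\eta=0$.

Finally, with $w=w[V]$ and $\eta=\eta[V]$, define
\[
q(V):=\tfrac12\,D(\eta,\eta)-\mathcal C(w)-\tfrac A2\,\big(\mathcal C(w)-\mathcal C(w_*)\big)^2.
\]
Along $V_t:=\bar V+t\,(V-\bar V)$ we have $\frac d{dt}\mathcal C(w_t)=\int w_t\,\dot\eta_t$. So, by \eqref{Cell},
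\[
\frac d{dt}\,q(V_t)=\int(\Phi*\eta_t-\theta_tw_t)\,\dot\eta_t=-\int V_t\,\dot\eta_t\,.
\]
The expression inside the absolute value in \eqref{Taylor} thus equals $-\int_0^1\!\int(V_t-\bar V)\,\dot\eta_t\,dy\,dt$, and \eqref{Taylor} follows.\qed

\section{The projected problem}\label{Sec:Projected}

Here the centers $\xi\in\A$ are fixed, and we solve $V_j=T_j(\xi,V)$ for all $j$. The norm of $T_j$ is bounded by $C\sup_B|D^2\Psi_j|$. Since $a_j^3/m_j=\eps_j^3d_j$ and $d_j\le1$, Lemma~\ref{Lem:Pack} gives
\begin{equation}\label{Tide}
\|T_j(\xi,V)\|\le C\,\sup_B|D^2\Psi_j|\le C\,\frac{a_j^3}{m_j}\Big(1+\sum_{k\ne j}\frac{m_k}{r_{jk}^3}\Big)\le C\,\eps_j^3\,.
\end{equation}
Let $V,\bar V\in\U$, with densities $\rho_k$, $\bar\rho_k$, and let $s_k:=\|V_k-\bar V_k\|$. The difference $\rho_k-\bar\rho_k$ has zero mass and zero first moments, and its $L^1$ norm is at most $Cm_ks_k$ by \eqref{Lip}. Taylor's formula for $\Phi$ then yields
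\begin{gather}
\|T_j(\xi,V)-T_j(\xi,\bar V)\|\le C\,\frac{a_j^3}{m_j}\sum_{k\ne j}\frac{m_k\,a_k^2}{r_{jk}^5}\,s_k\,,\label{TideLip}\\
|D(\rho_j-\bar\rho_j,\rho_k-\bar\rho_k)|\le C\,\frac{m_j\,m_k\,a_j^2\,a_k^2}{r_{jk}^5}\,s_j\,s_k\qquad(j\ne k)\,.\label{Cross}
\end{gather}
As $a_k\le\eps\,r_{jk}/\delta$, the right-hand side of \eqref{TideLip} is at most $C\eps^5\max_ks_k$. For small $\eps$, the map $T(\xi,\cdot)$ is therefore a contraction of $\U$. We denote its fixed point by $V(\xi)$. By \eqref{Tide}, $\|V_j(\xi)\|\le C\eps_j^3$.

We now introduce the energies
\[
\W(\xi,V):=\frac12\sum_j\int|x'|^2\rho_j+\sum_{j<k}D(\rho_j,\rho_k)\,,\qquad\E(\xi,V):=\W(\xi,V)+\sum_j\frac{m_j^2}{a_j}\,q(V_j)\,.
\]
They make sense for all $\xi\in(\R^2)^N$, even if components overlap. The reduced energy is
\[
\Lambda(\xi):=\E(\xi,V(\xi))\,,\qquad\xi\in\A\,.
\]
The next lemma says that it can be computed from approximate shapes, with a quadratic error.

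\begin{lemma}\label{Lem:Quad}
If $\eps$ is small, then for all $\xi\in\A$ and $V\in\U$,
\[
|\Lambda(\xi)-\E(\xi,V)|\le C\sum_j\frac{m_j^2}{a_j}\,\|T_j(\xi,V)-V_j\|^2\,.
\]
\end{lemma}

\begin{proof}
Let $\bar V:=V(\xi)$, $s_j:=\|V_j-\bar V_j\|$ and $t_j:=\|T_j(\xi,V)-V_j\|$. Write $|s|_*^2:=\sum_jm_j^2s_j^2/a_j$. Using $2a_j^2s_j\,a_k^2s_k\le a_j^4s_j^2+a_k^4s_k^2$ and Lemma~\ref{Lem:Pack}, we find
\[
Q:=\sum_{j\ne k}\frac{m_jm_k\,a_j^2a_k^2}{r_{jk}^5}\,s_js_k\le\sum_jm_j\,a_j^4\,s_j^2\sum_{k\ne j}\frac{m_k}{r_{jk}^5}\le C\,\eps^5\,|s|_*^2\,.
\]
We have $s_j\le t_j+\|T_j(\xi,V)-T_j(\xi,\bar V)\|$. Multiply by $m_j^2s_j/a_j$, sum over $j$ and use \eqref{TideLip}. This gives $|s|_*^2\le|t|_*|s|_*+CQ$, hence $|s|_*\le2|t|_*$ for small $\eps$.

The energy $\W$ is affine in each $\rho_j$. Moreover, $\eta[V_j]-\eta[\bar V_j]$ is orthogonal to affine functions, so in the linear terms we may replace the outer potential by its tide $T_j(\xi,\bar V)=\bar V_j$. We obtain the identity
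\[
\E(\xi,V)-\Lambda(\xi)=\sum_j\frac{m_j^2}{a_j}\Big[q(V_j)-q(\bar V_j)+\int\bar V_j\big(\eta[V_j]-\eta[\bar V_j]\big)\Big]+\sum_{j<k}D(\rho_j-\bar\rho_j,\rho_k-\bar\rho_k)\,.
\]
By \eqref{Taylor} and \eqref{Cross}, this is bounded in absolute value by $C|s|_*^2+CQ\le C|t|_*^2$.
\end{proof}

\section{The variational reduction}\label{Sec:Reduction}

We first apply Lemma~\ref{Lem:Quad} with $V=0$. The components are then spherical, and by Newton's theorem $\E(\xi,0)=\V^1(\xi)+\Lambda_0$ on $\A$, with $\Lambda_0$ independent of $\xi$. So, by \eqref{Tide},
\begin{equation}\label{Expansion}
|\Lambda(\xi)-\Lambda_0-\V^1(\xi)|\le C\sum_j\eps_j^6\,\frac{m_j^2}{a_j}\qquad\text{for all }\xi\in\A\,.
\end{equation}
Next, fix $\xi\in\A$ and $V=V(\xi)$. The tides $T_j(\cdot,V)$ are smooth near $\xi$, so the same lemma gives
\begin{equation}\label{Envelope}
\Lambda(\tilde\xi)-\Lambda(\xi)=\W(\tilde\xi,V)-\W(\xi,V)+O(|\tilde\xi-\xi|^2)\qquad\text{as }\tilde\xi\to\xi\text{ in }\A\,.
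\end{equation}
We need no uniformity in this last estimate. By \eqref{Expansion} and \eqref{Envelope}, $\Lambda$ is coercive and continuous, and it has a minimizer in $\A$.

\begin{lemma}\label{Lem:Crit}
If $\Lambda$ attains its minimum at an interior point $\xi$ of $\A$, then the densities $\rho_j$ built from $(\xi,V(\xi))$ solve \eqref{Semi}, with $\theta_j=\theta[V_j(\xi)]$.
\end{lemma}

\begin{proof}
Let $V=V(\xi)$. By \eqref{Envelope}, the gradient of $\W(\cdot,V)$ vanishes at $\xi$. This means that $\int\eta[V_j]\,\nabla_{y'}\Psi_j=0$ for every $j$. Since $V_j=T_j(\xi,V)$, \eqref{Force} gives $b[V_j]=-\nabla_{y'}\Psi_j(0)$. The first equation of \eqref{Cell} becomes
\[
\theta_j\,w[V_j](y)=\Phi*\eta[V_j](y)+\Psi_j(y)-\mathrm{const}=\frac{a_j}{m_j}\,\big(Z(\xi_j+a_jy)-\lambda_j\big)
\]
for some $\lambda_j\in\R$. This is \eqref{Semi}.
\end{proof}

It remains to show that minimizers are interior. We begin with a fact from potential theory: near a point where the potential is almost minimal, there cannot be much mass.

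\begin{lemma}\label{Lem:Screen}
Let $\nu\ge0$ be a compactly supported measure on $\R^3$ with $\nu(\R^3)<1$. Then the function $\phi(z):=\frac12|z|^2+\Phi*\nu(z)$ attains its minimum over $\R^2$. For $z\in\R^2$ and $r>0$, with $\Gamma:=\phi(z)-\min\phi$, we have
\[
\nu\big(\bar B(z,r)\big)\le8\pi\,r\,(r+\Gamma)\qquad\text{and}\qquad\tfrac12\,|z|^2\le R_*^2+\Gamma\,.
\]
\end{lemma}

\begin{proof}
The function $h:=\Phi*(\nu-\mu_*)$ is lower semicontinuous on $\R^3$. It tends to $0$ at infinity, and is negative for large $|x|$ because $\nu(\R^3)<1$. So it attains a negative minimum. It is superharmonic and non-constant in the connected open set $\R^3\setminus\operatorname{supp}\mu_*$. Hence the minimum is attained on $\operatorname{supp}\mu_*$.

On $\R^2$ we have $\phi=R_*^2+\zeta+h$, where $\zeta$ is the function of Appendix~\ref{App}. Since $\zeta\ge0$ on $\R^2$ and $\zeta=0$ on $\operatorname{supp}\mu_*$, the minimum of $\phi$ is attained and equals $R_*^2+\min_{\R^3}h$. Thus
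\[
\Gamma=\zeta(z)+h(z)-\min_{\R^3}h\,.
\]
The second claim follows from $\zeta(z)\ge\frac12|z|^2-R_*^2$. For the first, we bound $\min h$ from above by the mean of $h$ over the sphere $\partial B(z,2r)$. Newton's theorem gives
\[
\Gamma\ge\int\Big(\Phi(x-z)-\frac1{8\pi r}\Big)_+d(\nu-\mu_*)(x)\ge\frac{\nu(\bar B(z,r))}{8\pi r}-\int_0^{2r}\Big(\frac1s-\frac1{2r}\Big)\,s\,ds\,,
\]
where we used that the density of $\mu_*$ is at most $2$. The last integral equals $r$.
\end{proof}

Let $V\in\U$ and let $\xi\in(\R^2)^N$ be arbitrary, admissible or not. As a function of the single center $\xi_l=z$,
\[
\W=m_l\,\phi_l(z)+\mathrm{const}\,,\qquad\phi_l(z):=\tfrac12\,|z|^2+\sum_{k\ne l}\Phi*\nu_k(z)\,.
\]
Here $\nu_k$ is the image of $\rho_k(x)\,dx\otimes\eta[V_l](y)\,dy$ under $(x,y)\mapsto x-a_ly$. It has mass $m_k$ and is supported in $\bar B(\xi_k,2a_k+2a_l)$.

Let $d\ge d_l$. If $d_k\le d$ and $|\xi_k-z|\le\delta d$, then $\nu_k$ is supported in $\bar B(z,d/8)$. Since $\sum_{k\ne l}m_k<1$, Lemma~\ref{Lem:Screen} applies and gives
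\begin{equation}\label{Count}
\sum_{k\ne l,\ d_k\le d,\ |\xi_k-z|\le\delta d}m_k\;\le\;\frac\pi8\,d^2+\pi\,d\,\big(\phi_l(z)-\min\phi_l\big)\qquad\text{for all }d\ge d_l\,.
\end{equation}
Take for $z$ a minimum point of $\phi_l$. As $\pi/8<1/2$, the choices $d=d_k$ and $d=d_l$ show that:
\begin{enumerate}
\item[(a)] $|\xi_k-z|>\delta d_k$ for every $k<l$;
\item[(b)] the components $k>l$ with $|\xi_k-z|\le\delta d_l$ have total mass at most $m_l/2$.
\end{enumerate}
So a component moved to its best position stays away from the heavier ones, but it may land on lighter ones. These have to be moved in turn.

\begin{lemma}\label{Lem:Cascade}
Let $\xi\in\A$, $V\in\U$ and $1\le j\le N$. Set $\Gamma_j:=\phi_j(\xi_j)-\min\phi_j$. There are $\tilde\xi\in\A$ and $S\subset\{j,\dots,N\}$ such that
\[
\tilde\xi_k=\xi_k\ \text{ for }k\notin S\,,\qquad\sum_{l\in S}m_l\le2\,m_j\,,\qquad\W(\tilde\xi,V)\le\W(\xi,V)-m_j\,\Gamma_j\,.
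\]
\end{lemma}

\begin{proof}
We examine $l=j,j+1,\dots,N$ in this order. Component $l$ is \emph{moved} if $l=j$, or if $|\xi_l-\tilde\xi_k|<\delta d_k$ for some previously moved component $k$, whose new center is $\tilde\xi_k$. It is then placed at a minimum point $\tilde\xi_l$ of $\phi_l$, computed with the current positions of all the others. Let $S$ be the set of moved components. The first move lowers $\W(\cdot,V)$ by $m_j\Gamma_j$, and the others do not raise it.

To see that $\tilde\xi\in\A$, let $k<l$. If $l\in S$, then $k$ was in its final position when $l$ moved, and (a) applies. If $l\notin S$ and $k\in S$, then $|\tilde\xi_l-\tilde\xi_k|\ge\delta d_k$ by the rule. If neither belongs to $S$, their distance is unchanged.

When $k\in S$ is moved, all components $l>k$ are still in their initial positions. By (b), those which it forces to move have total mass at most $m_k/2$. Every element of $S$ other than $j$ is forced to move by some $k\in S$. Hence $\sum_{l\in S}m_l\le m_j+\frac12\sum_{k\in S}m_k$.
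\end{proof}

The shapes were frozen during the cascade. We now estimate the effect of letting them readjust.

\begin{lemma}\label{Lem:Response}
Let $\xi,\tilde\xi\in\A$ coincide outside a set $S$ of indices, and let $s^2:=\sum_{l\in S}m_l$. With $V=V(\xi)$,
\[
|\Lambda(\tilde\xi)-\E(\tilde\xi,V)|\le C\,\eps^5\,s^3\,.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Quad}, it suffices to bound $\sum_km_k^2t_k^2/a_k$, where $t_k:=\|T_k(\tilde\xi,V)-T_k(\xi,V)\|$.

For $k\in S$, \eqref{Tide} gives $t_k\le C\eps_k^3$. These indices contribute at most $C\eps^5\sum_{k\in S}m_k^{3/2}\le C\eps^5s^3$.

For $k\notin S$, only the part of the tide created by $S$ changes. So
\[
t_k\le C\,\frac{a_k^3}{m_k}\,(\tau_k+\tilde\tau_k)\,,\qquad\tau_k:=\sum_{l\in S}\frac{m_l}{r_{kl}^3}\,,
\]
where $\tilde\tau_k$ is defined in the same way from $\tilde\xi$. These indices contribute at most $C\eps^5\sum_{k\notin S}d_k^5\,(\tau_k^2+\tilde\tau_k^2)$. Now $\tau_k\le C/d_k$ by Lemma~\ref{Lem:Pack}, and $\tau_k\le s^2/(\delta d_k)^3$ because $\xi\in\A$. Consequently, for every $l\in S$,
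\[
d_k^3\,\tau_k\le C\min(d_k^2,s^2)\le C\min(r_{kl}^2,s^2)\,.
\]
Using Lemma~\ref{Lem:Pack} once more, we get
\[
\sum_{k\notin S}d_k^5\,\tau_k^2=\sum_{l\in S}m_l\sum_{k\notin S}\frac{m_k}{r_{kl}^3}\,d_k^3\,\tau_k\le C\sum_{l\in S}m_l\sum_{k\ne l}m_k\,\frac{\min(r_{kl}^2,s^2)}{r_{kl}^3}\le C\,s^3\,.
\]
The same bound holds for $\tilde\tau_k$.
\end{proof}

\begin{proposition}\label{Prop:Interior}
If $\eps$ is small, every minimizer $\xi$ of $\Lambda$ on $\A$ is an interior point of $\A$, and $|\xi_j|\le1$ for all $j$.
\end{proposition}

\begin{proof}
Let $V=V(\xi)$, fix $j$, and take $\tilde\xi$ from Lemma~\ref{Lem:Cascade}. By minimality and Lemma~\ref{Lem:Response},
\[
\Lambda(\xi)\le\Lambda(\tilde\xi)\le\E(\tilde\xi,V)+C\,\eps^5m_j^{3/2}\le\Lambda(\xi)-m_j\,\Gamma_j+C\,\eps^5m_j^{3/2}\,.
\]
Thus $\Gamma_j\le C\eps^5d_j\le d_j/10$ if $\eps$ is small.

Let $k<j$, and use \eqref{Count} with $l=j$, $z=\xi_j$ and $d=d_k$. The right-hand side is at most $\pi(\frac18+\frac1{10})\,m_k<m_k$. So $k$ does not occur in the sum, which means that $r_{jk}>\delta d_k$. As $j$ is arbitrary, all the inequalities defining $\A$ are strict. Finally, Lemma~\ref{Lem:Screen} gives $|\xi_j|^2\le2R_*^2+\frac15<1$.
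\end{proof}

\section{Proofs of Theorems \ref{Thm:Main}--\ref{Thm:Disc}}\label{Sec:Proofs}

\subsection{Proof of Theorem \ref{Thm:Main}}

We normalize $\omega=M=1$, and choose $c$ so that $\eps^6\le c$ implies all the smallness conditions above.

Suppose first that $N<\infty$, and let $\xi$ minimize $\Lambda$ on $\A$. Proposition~\ref{Prop:Interior} and Lemma~\ref{Lem:Crit} give a solution of \eqref{Semi} which satisfies (ii). Property (i) follows from Lemma~\ref{Lem:Cell} and $\|V_j(\xi)\|\le C\eps_j^3$.

For (iii), let $\xi^0$ be a minimizer of $\V^1$. Each $\xi^0_l$ minimizes the function $\phi$ of Lemma~\ref{Lem:Screen}, with $\nu$ the sum of the other point masses. So (a) holds for $\xi^0$, with the same proof, and $\xi^0\in\A$. Now (iii) follows from $\Lambda(\xi)\le\Lambda(\xi^0)$ and \eqref{Expansion}.

Suppose now that $N=\infty$. The construction only required $\sum_jm_j\le1$, so it applies to the first $n$ components. It gives centers $\xi_j^n$ and tides $V_j^n$. We have $|\xi_j^n|\le1$, and $V_j^n$ is bounded in $C^2(\bar B)$ by \eqref{Tide}. Along a diagonal subsequence, $\xi_j^n\to\xi_j$ and $V_j^n\to V_j$ in $X$, for every $j$. By Lemma~\ref{Lem:Cell}, $w[V_j^n]$, $\theta[V_j^n]$ and $\rho_j^n$ converge as well.

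All other components stay at distance at least $\delta d_j/2$ from the $j$-th ball. On that ball, the components of index $k>K\ge j$ therefore create a potential at most $Cd_j^{-1}\sum_{k>K}m_k$, uniformly in $n$. Hence the total potentials converge there to $\Phi*\sum_k\rho_k$. The $\lambda_j^n$ then converge, and \eqref{Semi} holds in the limit. Properties (i) and (ii) follow as before from $\|V_j\|\le C\eps_j^3$ and from the bounds on $\xi^n$.\qed

\subsection{Proof of Theorem \ref{Thm:Obs}}

We test \eqref{Rot} against $x'\cdot v'$. The Coriolis term vanishes because the equilibrium is rigid, and we are left with
\[
\iint|v'|^2\,\ff+\omega^2\int|x'|^2\rho=-\int\rho\;x'\cdot\nabla u=\frac1{8\pi}\iint\frac{|x'-y'|^2}{|x-y|^3}\,\rho(x)\,\rho(y)\,dx\,dy\,.
\]
Therefore
\[
\omega^2\int_{\R^2}|x'|^2\,\Sigma\le\frac1{8\pi}\iint_{\R^2\times\R^2}\frac{\Sigma(x')\,\Sigma(y')}{|x'-y'|}\,dx'\,dy'\,.
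\]
Let $\sigma:=\|\Sigma\|_\infty$, and define $L$ by $\pi L^2\sigma=M$. Comparison with a uniform disc of density $\sigma$ and radius $L$ gives
\[
\int|x'|^2\,\Sigma\ge\tfrac12\,ML^2\qquad\text{and}\qquad\int\frac{\Sigma(y')}{|x'-y'|}\,dy'\le2\pi\sigma L\,.
\]
So $\omega^2\le\sigma/(2L)$, which is the claim.\qed

\subsection{Proof of Theorem \ref{Thm:Poly}}\label{Sec:ProofPoly}

For existence, take the polytropic profile, for which $g(s)=\kappa_p\,s_+^p$ and $\theta_j=1$. Define $a_j$ by $a_j^{3-p}=\kappa_p\,m_j^{1-p}$. Then \eqref{Semi} becomes \eqref{Poly}, with $\Omega_j=\{\rho_j>0\}$. Moreover $\sigma_j^3$ is a constant multiple of $m_j^\gamma$, so Theorem~\ref{Thm:Main} applies.

Conversely, let $\rho$ solve \eqref{Poly}, and set $\rho_j:=\rho\one_{\Omega_j}$. Then $u\in C^1$, $Z=\lambda_j$ on $\partial\Omega_j$, and $\rho$ is continuous. Moreover $\rho$ is the density of a bounded, compactly supported, rigid relative equilibrium, equal for $x\in\Omega_j$ to a constant multiple of $(Z-\lambda_j-\frac12|v|^2)_+^{p-3/2}$. By Theorem~\ref{Thm:Obs}, it is enough to prove that $\|\Sigma\|_\infty\le C\max_jm_j^{\gamma/3}$, with $C=C(p)$. We do this in two steps.

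\medskip\noindent\emph{Step 1: the column density of $\rho_j$ is at most $Cm_j^{\gamma/3}$.} The function $Z-\lambda_j-\Phi*\rho_j$ has Laplacian $2\omega^2$ in $\Omega_j$ and is negative on $\partial\Omega_j$. By the maximum principle,
\[
\rho_j\le(\Phi*\rho_j)^p\quad\text{in }\R^3\,.
\]
This inequality is invariant under $\rho_j\mapsto t^{2p/(p-1)}\rho_j(t\,\cdot)$. The scaling multiplies the mass by $t^{(3-p)/(p-1)}$ and the maximal column density by $t^{(p+1)/(p-1)}$. So we may assume that $m_j=1$.

The elementary bound $\|\Phi*\mu\|_\infty\le C\|\mu\|_\infty^{1/3}\|\mu\|_1^{2/3}$ gives $\|\rho_j\|_\infty\le C\|\rho_j\|_\infty^{p/3}$. Since $p<3$, we get $\|\rho_j\|_\infty\le C$. Applying the same bound to $\rho_j\one_{B(x,1)}$, we find
\[
\Phi*\rho_j(x)\le C\,\Big(\int_{B(x,1)}\rho_j\Big)^{2/3}+\int_{|x-y|\ge1}\frac{\rho_j(y)}{|x-y|}\,dy\,.
\]
We raise this to the power $p$, using $2p/3\ge1$ for the first term and Jensen's inequality for the second. The result is
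\[
\rho_j(x)\le C\int\frac{\rho_j(y)}{(1+|x-y|)^p}\,dy\,.
\]
Since $p>1$, integration in $x^3$ gives $\int\rho_j\,dx^3\le C$.

\medskip\noindent\emph{Step 2: a vertical line meets at most one $\Omega_j$.} Let $K:=\operatorname{supp}\rho$ and $x_t:=(x',2t-x^3)$. The quotient
\[
J(x,t):=\frac{u(x_t)-u(x)}{2\,(x^3-t)}
\]
extends continuously to $x^3=t$, with value $-\partial_3u(x)$. Let $t_0$ be the infimum of the $\tau$ such that $J(x,t)\ge0$ whenever $x\in K$ and $x^3\ge t\ge\tau$. It is finite, because $u$ is positive and tends to $0$ at infinity.

Let $x\in\Omega_j$ with $x^3>t_0$. The points $x_t$, $t_0\le t\le x^3$, fill the vertical segment $[x,x_{t_0}]$, and $Z\ge Z(x)>\lambda_j$ at each of them. So this segment lies in $\Omega_j$, and $\rho(x_{t_0})\ge\rho(x)$. It follows that $\Theta(y):=\rho(y_{t_0})-\rho(y)$ is nonnegative in $\{y^3>t_0\}$. Moreover
\begin{align*}
u(x_{t_0})-u(x)&=\int_{y^3>t_0}\big(\Phi(x-y)-\Phi(x_{t_0}-y)\big)\,\Theta(y)\,dy&&\text{if }x^3>t_0\,,\\
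-\partial_3u(x)&=\int_{y^3>t_0}\frac{y^3-t_0}{4\pi\,|x-y|^3}\;\Theta(y)\,dy&&\text{if }x^3=t_0\,.
\end{align*}
If $\Theta\not\equiv0$, then $J(\cdot,t_0)>0$ on the compact set $K\cap\{x^3\ge t_0\}$. By continuity, $J(\cdot,t)>0$ on $K\cap\{x^3\ge t\}$ for all $t$ near $t_0$, which contradicts the definition of $t_0$.

Hence $\rho$ is symmetric about the plane $\{x^3=t_0\}$. By the property of segments just proved, each $\Omega_j$ contains its projection on this plane. The projections are therefore disjoint. Together with Step 1, this gives the required bound on $\Sigma$.\qed

\subsection{Proof of Theorem \ref{Thm:Disc}}

We normalize $\omega=M=1$, and set $\varsigma:=\sum_jm_j^{3/2}\le\max_jm_j^{1/2}$ and
\[
\mathcal I(\mu):=\tfrac12\,D(\mu,\mu)+\tfrac12\int|x'|^2\,d\mu\,.
\]
Let $\nu$ be the measure obtained by spreading each mass $m_j$ uniformly on the sphere $\partial B(\xi_j,\delta d_j/2)$. These spheres bound disjoint balls, so Newton's theorem and (iii) give
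\[
\mathcal I(\nu)\le\V^1(\xi)+C\varsigma\le\min\V^1+C\varsigma\,.
\]
Averaging $\V^1$ over independent points of law $\mu_*$ shows that $\min\V^1\le\mathcal I(\mu_*)$. On the other hand, by Appendix~\ref{App},
\[
\mathcal I(\nu)-\mathcal I(\mu_*)=\tfrac12\,D(\nu-\mu_*,\nu-\mu_*)+\int\zeta\,d\nu\,,\qquad\int\zeta\,d\nu\ge-\int|x^3|\,d\nu\ge-\varsigma\,.
\]
Thus $D(\nu-\mu_*,\nu-\mu_*)\le C\varsigma$.

The measures $\rho$, $\nu$ and $\mu_*$ have mass $1$ and are supported in $B(0,2)$. We may therefore subtract $\varphi(0)$ from $\varphi$ and cut it off outside this ball, so that $\|\nabla\varphi\|_{L^2}\le C$. Then
\[
\Big|\int\varphi\,d(\nu-\mu_*)\Big|\le\|\nabla\varphi\|_{L^2}\,D(\nu-\mu_*,\nu-\mu_*)^{1/2}\le C\sqrt\varsigma\,.
\]
Since also $|\int\varphi\,d(\rho-\nu)|\le\sum_jm_jd_j=\varsigma\le\sqrt\varsigma$, the theorem follows.\qed

\appendix
\section{Facts on the Maclaurin disc}\label{App}

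By Dirichlet's formula (see \cite[Chapter 3]{Cha}), a homogeneous ellipsoid of unit mass with semi-axes $\alpha_1,\alpha_2,\alpha_3$ creates at any $x\in\R^3$ the potential
\[
\frac3{16\pi}\int_0^\infty\Big(1-\sum_{i=1}^3\frac{(x^i)^2}{\alpha_i^2+s}\Big)_+\frac{ds}{\sqrt{(\alpha_1^2+s)(\alpha_2^2+s)(\alpha_3^2+s)}}\,.
\]
If $\alpha_1=\alpha_2=R_*$, its column density is the density of $\mu_*$, whatever the value of $\alpha_3$. Letting $\alpha_3\to0$, we obtain for $z\in\R^2$
\[
\Phi*\mu_*(z)=\frac{R_*^3}\pi\int_0^\infty\Big(1-\frac{|z|^2}{R_*^2+s}\Big)_+\frac{ds}{(R_*^2+s)\sqrt s}\,.
\]
Without the positive part, the right-hand side equals $R_*^2-\frac12|z|^2$. The function
\[
\zeta(x):=\Phi*\mu_*(x)+\tfrac12\,|x'|^2-R_*^2
\]
is therefore nonnegative on $\R^2$ and vanishes on $\operatorname{supp}\mu_*=\{z\in\R^2:|z|\le R_*\}$.

We have $R_*^2<1/3$, so the density of $\mu_*$ is at most $8R_*/\pi<2$. In particular $\Phi*\mu_*$ is continuous on $\R^3$. Off the plane, $2\,|\partial_3\Phi*\mu_*|$ is the Poisson integral of this density. Hence $|\partial_3\zeta|\le1$ there, and $\zeta(x)\ge-|x^3|$ on $\R^3$.

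\begin{thebibliography}{99}\small

\bibitem{BT} J. Binney and S. Tremaine, \emph{Galactic Dynamics}, 2nd ed., Princeton University Press, 2008.

\bibitem{CDD} J. Campos, M. del Pino and J. Dolbeault, Relative equilibria in continuous stellar dynamics, \emph{Comm. Math. Phys.} 300 (2010), 765--788; arXiv:1001.4866.

\bibitem{Cha} S. Chandrasekhar, \emph{Ellipsoidal Figures of Equilibrium}, Yale University Press, 1969.

\bibitem{CL} S. Chanillo and Y. Y. Li, On diameters of uniformly rotating stars, \emph{Comm. Math. Phys.} 166 (1994), 417--430.

\bibitem{Chen} H. Chen, Existence for stable rotating star-planet systems, arXiv:2602.02761 (2026).

\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, \emph{J. Funct. Anal.} 69 (1986), 397--408.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

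\bibitem{JS} J. Jang and J. Seok, On uniformly rotating binary stars and galaxies, \emph{Arch. Ration. Mech. Anal.} 244 (2022), 443--499.

\bibitem{Li} Y. Y. Li, On uniformly rotating stars, \emph{Arch. Rational Mech. Anal.} 115 (1991), 367--393.

\bibitem{Lic} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{Lin} P. W. Lindstrom, Limiting mass distributions of minimal potential central configurations, in \emph{Hamiltonian Dynamics and Celestial Mechanics}, Contemp. Math. 198, Amer. Math. Soc., 1996.

\bibitem{McC} R. J. McCann, Stable rotating binary stars and fluid in a tube, \emph{Houston J. Math.} 32 (2006), 603--631.

\bibitem{PS} M. Petrache and S. Serfaty, Next order asymptotics and renormalized energy for Riesz interactions, \emph{J. Inst. Math. Jussieu} 16 (2017), 501--569; arXiv:1409.7534.

\bibitem{RS} S. Rota Nodari and S. Serfaty, Renormalized energy equidistribution and local charge balance in 2D Coulomb systems, \emph{Int. Math. Res. Not.} (2015); arXiv:1307.3363.

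\bibitem{SW} W. Strauss and Y. Wu, Steady states of rotating stars and galaxies, \emph{SIAM J. Math. Anal.} 49 (2017), 4865--4914; arXiv:1703.04067.

\end{thebibliography}

\end{document}
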